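\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\Sy}{\mathbb{S}^1}

\begin{document}

\title[The planar dual Minkowski problem]{A short proof of the Liu--Lu theorem on the planar dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Liu and Lu counted the solutions to the planar dual Minkowski problem with
  constant density for $0<q\leq4$. We give a short, self-contained proof of
  their theorem by inserting two explicit test functions into an inequality of
  Wirtinger type. One replaces the monotonicity theorem of Andrews, and the
  other replaces the whole computer-assisted part of the original argument.
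\end{abstract}

\maketitle

\section{Introduction}

The dual Minkowski problem of Huang-Lutwak-Yang-Zhang \cite{HLYZ} is to find a
convex body in $\R^n$, with the origin in its interior, whose $q$-th dual
curvature measure is prescribed. For a measure with a density, it becomes the
Monge-Amp\`ere type equation
\begin{equation*}
  h (|\nabla h|^2+h^2)^{\frac{q-n}{2}} \det(\nabla^2h+hI) = f \quad \text{ on } \ \uS
\end{equation*}
for the support function $h>0$ of the body.

Solutions are unique for $q<0$ by a theorem of Zhao \cite{Zhao}, whereas for
$q>2n$ uniqueness fails even when $f\equiv1$; see Huang-Jiang \cite{HJ} and
Chen-Chen-Li \cite{CCL}. Our subject is the case $n=2$, $f\equiv1$, $q>0$, that is,
\begin{equation} \label{dMP}
  h (h'^2+h^2)^{\frac{q-2}{2}}(h''+h) = 1 \quad \text{ on } \ \Sy=\R/2\pi\mathbb{Z}.
\end{equation}
Throughout, a prime is a derivative in the angle $\theta$. Solutions are
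understood to be positive and $C^2$, and hence smooth. Allowing nonnegative
solutions changes nothing; see the remark after Lemma \ref{lemSystem}.
We give a new proof of the main theorem of Liu-Lu \cite{LL}.

\begin{theorem}[Liu-Lu]\label{thm1}
  \textup{(a)}
  If $0<q<1$, then besides $h\equiv1$, Eq. \eqref{dMP} has precisely one
  solution up to rotation. It is non-constant, positive and smooth.

  \textup{(b)}
  If $1\leq q\leq 4$, then $h\equiv1$ is the only solution to Eq. \eqref{dMP}.
\end{theorem}

Their lower bound for larger $q$ is recovered along the way.

\begin{theorem}[Liu-Lu]\label{thm2}
  If $q>4$, the number of non-constant solutions to Eq. \eqref{dMP}, counted up
  to rotation, is at least $\lceil \sqrt{q}\,\rceil -2$.
\end{theorem}

As in the work of Abresch-Langer \cite{AL} and Andrews \cite{And}, the problem is
to decide when the half-period $\Theta$ of a solution on $\R$ equals $\pi/k$ for
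an integer $k$. Liu-Lu deduce from a theorem of Andrews that $\Theta$ decreases
with the amplitude when $q\leq2$; this part was also obtained by Li-Wan
\cite{LW}. The hardest step is the inequality $\Theta>\pi/2$ for $q=4$, where
$\Theta$ is not monotonic. It is proved in \cite{LL} by Taylor expansions with
explicit remainders, a convexity lemma and a table of numerical bounds.

Recently Tao \cite{Tao} counted the solutions to the planar isotropic $L_p$ dual
Minkowski problem for all $(p,q)$. The case $p=0$ gives an analytic proof of
Theorem \ref{thm1}, and shows that the bound in Theorem \ref{thm2} is exact.
Tao writes $\Theta$ as a convolution involving the width of a potential well,
and derives differential identities and a log-convexity property for this width.
The range $3<q\leq4$ is then covered by a theorem that $\Theta$ has at most one
critical point, necessarily a maximum, together with the limits of $\Theta$
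computed in \cite{LW}.

Our proof works with the differential equation instead. Put
$\rho=\sqrt{h^2+h'^2}$, and let $[0,\Theta]$ run from a minimum of $h$ to the next
maximum. For $q=4$, integration by parts shows that $w=hh'$ satisfies
\begin{equation*}
  \int_0^\Theta w'^2\dd\theta=4\int_0^\Theta w^2\dd\theta .
\end{equation*}
Since $w$ vanishes at both ends, the hardest step is reduced to Wirtinger's
inequality and its equality case. The same computation covers all $q\leq4$; see
Section \ref{sec4}. For $q\leq2$, a second test function, $\rho^{q/2}h'/h$, makes
the quadratic form of the linearized equation negative, and this gives the
monotonicity of $\Theta$; see Section \ref{sec3}. The period integral is needed
only for one limit, and nothing beyond textbook facts on ordinary differential
equations is quoted.

Several ingredients are not new. The counting scheme and the limits of $\Theta$
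are those of \cite{And,LL}, and the separated form \eqref{energy} of the first
integral appears, in other notation, in \cite{Tao}. Lemma \ref{lemJacobi} is
classical \cite[Chapter XI]{Har}, and so is the use of the linearized equation to
differentiate a period; see e.g. \cite{Sch}. Lemma \ref{lemUpper} is the usual
argument behind the four-vertex theorem. Test functions in a spectral inequality
were used to prove uniqueness for isotropic curvature problems, in other
settings, by Ivaki-Milman \cite{IM} and Hu-Ivaki \cite{HI}. Our contribution is
the pair of identities \eqref{id1} and \eqref{id2}, and their use in bounding
and differentiating $\Theta$.

\section{A planar system and its half-period}
\label{sec2}

Fix $q>0$. For a positive function $h$, define $\rho>0$,
$\psi\in(-\frac\pi2,\frac\pi2)$ and $v$ by
\begin{equation*}
  h=\rho\cos\psi, \qquad h'=\rho\sin\psi, \qquad v=\rho^q .
\end{equation*}

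\begin{lemma}\label{lemSystem}
  On any interval, this substitution is a bijection between the positive
  solutions of the differential equation in \eqref{dMP} and the solutions of
  \begin{equation}\label{system}
    v'=q\tan\psi, \qquad \psi'=\frac1v-1
  \end{equation}
  in the half-strip $v>0$, $|\psi|<\frac\pi2$. Along each solution, the quantity
  \begin{equation}\label{energy}
    E=V(v)-q\log\cos\psi, \quad \text{ where } \ V(v)=v-1-\log v,
  \end{equation}
  is constant.
\end{lemma}

\begin{proof}
  Differentiating $\rho^2=h^2+h'^2$ and $\psi=\arctan(h'/h)$ gives
  \begin{equation}\label{polar}
    \rho\rho'=h'(h''+h), \qquad \rho^2(1+\psi')=h(h''+h).
  \end{equation}
  Eq. \eqref{dMP} says that $h(h''+h)=\rho^{2-q}$, so it implies \eqref{system}.
  Conversely, given a solution of \eqref{system}, let $\rho=v^{1/q}$ and
  $h=\rho\cos\psi$. Then $h'=\rho\sin\psi$, and the second formula in
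  \eqref{polar} returns Eq. \eqref{dMP}. Finally,
  $E'=-\psi'v'+v'\psi'=0$.
\end{proof}

We remark that \eqref{energy} also reads $E=\rho^q-1-q\log h$, so that
$h\geq e^{-(E+1)/q}$ on any interval where $h$ is a positive solution.
Consequently, a nonnegative $C^2$ solution to Eq. \eqref{dMP} has no zeros.

The right-hand side of \eqref{energy} is a strictly convex function of $(v,\psi)$
on the half-strip, with compact sublevel sets. Its minimum $0$ is attained at
$(1,0)$, which is the only equilibrium of \eqref{system} and corresponds to
$h\equiv1$. Thus each level $E>0$ is a single periodic orbit. It meets the axis
$\psi=0$ at the two roots $a=a(E)<1<b=b(E)$ of $V=E$.

From now on, $(v,\psi)$ is the solution with $(v,\psi)(0)=(a,0)$, and $h$ is the
corresponding function. Let $\Theta=\Theta_q(E)$ be the first positive zero of
$\psi$. Since $\psi'(0)=1/a-1>0$, we have
\begin{equation}\label{arc}
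  \psi,\ h',\ v',\ \rho'>0 \ \text{ in } (0,\Theta), \qquad
  \psi=h'=0 \ \text{ at } 0 \text{ and } \Theta,
\end{equation}
and $v(\Theta)=b$. The zeros $0$ and $\Theta$ of $\psi$ are simple, so $\Theta_q$
is smooth in $E$ by the implicit function theorem.

\begin{lemma}\label{lemCount}
  Up to rotation, the non-constant solutions to Eq. \eqref{dMP} correspond
  bijectively to the values $E>0$ for which $\pi/\Theta_q(E)$ is an integer.
\end{lemma}

\begin{proof}
  Two solutions of \eqref{system} differ by a shift of $\theta$ exactly when they
  have the same $E$. The system is invariant under
  $(\theta,v,\psi)\mapsto(-\theta,v,-\psi)$, so the two halves of an orbit take
  equal time and the least period is $2\Theta_q(E)$. The solution is defined on
  $\Sy$ exactly when $2\pi$ is a multiple of this period.
\end{proof}

Our main tool is Jacobi's classical extension of Wirtinger's inequality.

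\begin{lemma}\label{lemJacobi}
  Let $Q$ be continuous on $[0,\Theta]$, and let $J$ be a solution of $J''+QJ=0$
  on $[0,\Theta]$ with no zero in $(0,\Theta)$. If $g\in C^1[0,\Theta]$ vanishes at
  both ends, then
  \begin{equation*}
    \int_0^\Theta (g'^2-Qg^2)\dd\theta\geq0,
  \end{equation*}
  with equality only if $g$ is a constant multiple of $J$.
\end{lemma}

\begin{proof}
  In $(0,\Theta)$ we have
  \begin{equation*}
    g'^2-Qg^2=J^2\bigl[(g/J)'\bigr]^2+(g^2J'/J)'.
  \end{equation*}
  A zero of $J$ at an endpoint is simple, so $g^2J'/J\to0$ at both ends.
  Now integrate.
\end{proof}

\section{The case $0<q\leq2$}
\label{sec3}

We show in this section that, for $0<q\leq2$, the half-period decreases from
$\pi/\sqrt q$ to $\pi/2$. Write
\begin{equation*}
  y=\tan\psi=\frac{h'}{h}, \qquad Q=\frac{q(1+y^2)}{v}.
\end{equation*}
Then \eqref{system} becomes
\begin{equation}\label{vy}
  v'=qy, \qquad vy'=(1-v)(1+y^2).
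\end{equation}
Here is the first test function.

\begin{lemma}\label{lemTest}
  The function $g=y\sqrt v$ vanishes at $0$ and $\Theta$, and
  \begin{equation}\label{id1}
    \int_0^\Theta (g'^2-Qg^2)\dd\theta=\frac{q(3q-8)}{12}\int_0^\Theta y^4\dd\theta .
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{vy} and $1/v=1+\psi'$,
  \begin{equation*}
    \begin{split}
      g'^2&=vy'^2+qy^2y'+\frac{q^2y^4}{4v}\\
      &=(1-v)\Bigl(y+\frac{y^3}{3}\Bigr)'+\frac{q^2}{4}y^4
      +\Bigl[qy^2y'+\frac{q^2}{4}y^4\psi'\Bigr].
    \end{split}
  \end{equation*}
  The square bracket is the derivative of a function of $\psi$, so its integral
  is zero by \eqref{arc}. Integrating the first term by parts, we get
  \begin{equation*}
    \int_0^\Theta g'^2\dd\theta
    =\int_0^\Theta\Bigl(qy^2+\frac q3y^4+\frac{q^2}{4}y^4\Bigr)\dd\theta .
  \end{equation*}
  Since $Qg^2=qy^2+qy^4$, this is \eqref{id1}.
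\end{proof}

\begin{lemma}\label{lemMono}
  If $0<q\leq2$, then $\frac{\dd}{\dd E}\Theta_q(E)<0$ for all $E>0$.
\end{lemma}

\begin{proof}
  Regard $v$ and $\psi$ as smooth functions of $(\theta,E)$, denote
  $\partial/\partial E$ by a subscript, and let $J=v\psi_E$. Differentiating
  \eqref{system} and \eqref{energy} in $E$ gives
  \begin{equation*}
    v_E'=q(1+y^2)\psi_E, \qquad \psi_E'=-\frac{v_E}{v^2}, \qquad
    \Bigl(1-\frac1v\Bigr)v_E+qy\psi_E=1 .
  \end{equation*}
  Hence $J'=qy\psi_E-v_E/v=1-v_E$, and therefore
  \begin{equation*}
    J''+QJ=0, \qquad J(0)=0, \qquad J'(0)=1-a_E>0,
  \end{equation*}
  because $a$ decreases with $E$. The right-hand side of \eqref{id1} is negative,
  so $J$ has a zero in $(0,\Theta)$ by Lemma \ref{lemJacobi}.

  By \eqref{vy}, $v''=-Q(v-1)$. Thus $v-1$ solves the same linear equation as
  $J$, and it is independent of $J$ since $v(0)\neq1$. By Sturm's separation
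  theorem, $v-1$ vanishes strictly between any two zeros of $J$. But $v$ is
  strictly increasing on $[0,\Theta]$, so $J$ has at most two zeros there. These
  are $0$ and the interior zero just found, at which $J$ changes sign.
  Hence $J(\Theta)<0$.

  Finally, differentiating $\psi(\Theta_q(E),E)=0$ and using $v(\Theta)=b$, we obtain
  \begin{equation*}
    \frac{\dd\Theta_q}{\dd E}=-\frac{\psi_E(\Theta)}{\psi'(\Theta)}
    =\frac{J(\Theta)}{b-1}<0. \qedhere
  \end{equation*}
\end{proof}

It remains to find the two limits.

\begin{lemma}\label{lemLimits}
  For every $q>0$,
  \begin{equation*}
    \lim_{E\to0}\Theta_q(E)=\frac{\pi}{\sqrt q}, \qquad
    \lim_{E\to\infty}\Theta_q(E)=\frac\pi2 .
  \end{equation*}
  Moreover, $\Theta_q(E)>\frac\pi2$ for all sufficiently large $E$.
\end{lemma}

\begin{proof}
  On $[0,\Theta]$, the polar angle of the point $(1-v,\sqrt q\,\psi)$ goes from $0$
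  to $\pi$. By \eqref{system}, its derivative is
  \begin{equation*}
    \sqrt q\ \frac{(1-v)^2/v+q\psi\tan\psi}{(1-v)^2+q\psi^2}.
  \end{equation*}
  As $E\to0$, the orbit shrinks to $(1,0)$ and this expression tends uniformly to
  $\sqrt q$. The first limit follows.

  Next, \eqref{system} and \eqref{energy} give
  \begin{equation*}
    \Theta_q(E)=\int_a^b\frac{\dd v}{q\sqrt{e^{2(E-V(v))/q}-1}} .
  \end{equation*}
  If $V$ is replaced by an affine function, the integral can be evaluated from
  $\int_0^S(e^{2s}-1)^{-1/2}\dd s=\arccos e^{-S}$. Since $V$ is convex, its
  chords over $[a,1]$ and $[1,b]$ give an upper bound, and its tangent at $b$,
  used on $[1,b]$ only, gives a lower bound:
  \begin{equation*}
    \frac{b}{b-1}\arccos e^{-\frac{(b-1)^2}{qb}}
    \leq\Theta_q(E)\leq
    \frac{b-a}{E}\arccos e^{-\frac Eq}.
  \end{equation*}
  As $E=b-1-\log b\to\infty$, the upper bound tends to $\frac\pi2$, while the lower
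  bound equals $\frac\pi2+\frac{\pi}{2(b-1)}+O(e^{-b/q})$. This proves the other
  two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $0<q\leq2$]
  By Lemmas \ref{lemMono} and \ref{lemLimits}, $\Theta_q$ is a bijection from
  $(0,\infty)$ onto $(\pi/2,\pi/\sqrt q)$. If $q<1$, this interval contains exactly
  one number $\pi/k$ with $k$ an integer, namely $\pi$. If $1\leq q\leq2$, it
  contains none. Now apply Lemma \ref{lemCount}.
\end{proof}

\section{The case $2\leq q\leq4$}
\label{sec4}

In this range we prove directly that $\frac\pi2<\Theta_q(E)<\pi$. The lower bound
comes from the second test function, $w=hh'$. It is suggested by ellipses
centered at the origin, for which $h^3(h''+h)$ is constant and $w''+4w=0$.

\begin{lemma}\label{lemLower}
  If $0<q\leq4$, then $\Theta_q(E)>\frac\pi2$ for all $E>0$.
\end{lemma}

\begin{proof}
  The function $w=hh'=h^2\tan\psi$ vanishes at $0$ and $\Theta$, and satisfies
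  $w''+4w=3h'(h''+h)+h(h''+h)'$. Hence, by Eq. \eqref{dMP},
  \begin{equation}\label{weq}
    h^2(w''+4w)=\bigl[h^3(h''+h)\bigr]'=\bigl(\rho^{4-q}\cos^2\psi\bigr)' .
  \end{equation}
  Multiply by $\tan\psi$ and integrate by parts. All boundary terms vanish by
  \eqref{arc}, so
  \begin{equation}\label{id2}
    \begin{split}
      \int_0^\Theta(4w^2-w'^2)\dd\theta
      &=\int_0^\Theta\tan\psi\,\bigl(\rho^{4-q}\cos^2\psi\bigr)'\dd\theta\\
      &=-\int_0^\Theta\rho^{4-q}\psi'\dd\theta
      =(4-q)\int_0^\Theta\psi\rho^{3-q}\rho'\dd\theta .
    \end{split}
  \end{equation}
  The last integral is positive, again by \eqref{arc}.

  Suppose that $\Theta\leq\frac\pi2$. Lemma \ref{lemJacobi}, with $Q\equiv4$ and
  $J=\sin2\theta$, shows that the left-hand side of \eqref{id2} is at most zero.
  This forces $q=4$ and equality in that lemma, so $w$ is a multiple of
  $\sin2\theta$. Then $\cos^2\psi$ is constant by \eqref{weq}, which contradicts
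  \eqref{arc}.
\end{proof}

\begin{lemma}\label{lemUpper}
  If $q\geq2$, then $\Theta_q(E)<\pi$ for all $E>0$.
\end{lemma}

\begin{proof}
  By \eqref{arc}, $h''+h=\rho^{2-q}/h$ has negative derivative in $(0,\Theta)$.
  With $\lambda=\pi/\Theta$, two integrations by parts give
  \begin{equation*}
    0>\int_0^\Theta(h'''+h')\sin\lambda\theta\dd\theta
    =(1-\lambda^2)\int_0^\Theta h'\sin\lambda\theta\dd\theta .
  \end{equation*}
  The last integral is positive, so $\lambda>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $2\leq q\leq4$]
  Lemmas \ref{lemLower} and \ref{lemUpper} give $1<\pi/\Theta_q(E)<2$ for all
  $E>0$. By Lemma \ref{lemCount}, there is no non-constant solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
  By Lemma \ref{lemLimits} and continuity, $\Theta_q$ takes the value $\pi/k$ for
  every integer $k$ with $2\leq k<\sqrt q$. There are $\lceil\sqrt q\,\rceil-2$ such
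  integers, and Lemma \ref{lemCount} applies.
\end{proof}

\end{document}
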